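# Traversability of Vacuum Schwarzschild Wormholes in $f(T)$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that in $f(T)$ gravity the Einstein–Rosen bridge can be made traversable without any matter. The Schwarzschild–anti-de Sitter wormholes previously found in this theory obey the null energy condition only when the effective gravitational coupling is not positive, and they stop at a finite radius where an exterior has yet to be attached. We construct exact, smooth, globally hyperbolic vacuum solutions with positive coupling, in which a layer of varying torsion scalar joins two exactly Schwarzschild exteriors. Light rays and freely falling travelers pass from either infinity to the other. Such wormholes exist for every nonlinear analytic $f$ with an Einstein limit and for every positive mass, with the coupling arbitrarily close to Newton's constant. A second family has an opening of finite size, and for it we bound the tidal force and the travel time. We also prove that, for our class of tetrads, the edge of such a layer must have a finite lifetime.

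## 1 Introduction

The maximally extended Schwarzschild spacetime contains two asymptotically flat universes joined by the Einstein–Rosen bridge [1]. The bridge closes before even light can cross it [2]. Morris and Thorne [3] found that a throat can be held open in general relativity only by matter that violates the null energy condition (NEC). They also gave practical criteria of traversability in terms of tidal force and travel time. The obstruction is not limited to static geometries. By topological censorship [4], a globally hyperbolic, asymptotically flat solution obeying the averaged NEC has no causal curve joining two different ends. Gao, Jafferis and Wall [5] evaded this conclusion with a small amount of quantum negative energy along the horizon, which opens the bridge for a limited time.

In modified gravity, the gravitational field itself may take over the role of exotic matter. Static wormholes threaded by anisotropic matter have been studied in $f(T)$ gravity, where $T$ is the torsion scalar [6, 7]. More recent work treats electromagnetic and fluid sources [8], torsion–matter couplings [9, 10] and nonmetricity [11]. Vacuum wormholes were obtained by Mai and Lü [12] and by Calzà and Sebastiani [13]. These lie at a double zero of $f$, where $f=f_T=0$ and the field equations reduce to $0=0$.

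Zhang and Lin [14] used the tetrad of Ref. [15] to study static and evolving wormholes with a Schwarzschild–anti-de Sitter (S-AdS) shape function. They derived conditions for the NEC and estimated tidal forces and travel times. Two difficulties remain. In their conventions general relativity is $f=-T$, whereas their energy conditions require $f_T\geq0$, so the effective Newton constant cannot be positive. Their geometry also ends at a finite radius, and they leave its matching to a vacuum exterior open.

In this work we remove both difficulties, together with the matter. We normalize the theory so that general relativity is $f=T$, and assume that $f$ is smooth with
$$f(0)=0,\qquad f'(0)=1 .$$
We write $F=f'(T)$, so that the effective Newton constant is $1/F$. By a **traversable vacuum wormhole** we mean a smooth real tetrad on $\mathbb R^2\times S^2$ with four properties.

1. It solves the vacuum field equations, with $F>0$ everywhere.
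2. Outside a central layer, $T=0$ and the spacetime consists of two pieces of Kruskal spacetimes with masses $M_-,M_+>0$. Each piece contains a complete asymptotically flat end.
3. It is globally hyperbolic.
4. Radial null and timelike geodesics run from infinity in either end to infinity in the other.

Our main result is that these exist for every nonlinear analytic $f$ and every $M_->0$, with $F$ as close to $1$ as desired. Topological censorship therefore fails in vacuum in all these theories. To our knowledge, these are the first traversable vacuum wormholes of $f(T)$ gravity with nonzero coupling and two Schwarzschild ends.

The idea of opening the bridge by defocusing its horizon generators is that of Ref. [5], although our mechanism is classical. The existence of Schwarzschild tetrads with $T=0$ is due to Ferraro and Fiorini [16]. Our description by moving shells is modeled on the Lemaître–Tolman solutions and Novikov coordinates [17].

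Section 2 gives the geometry, the field equations and an exact vacuum solution. Section 3 matches it to Schwarzschild exteriors and studies its geodesics. Section 4 proves traversability for two models and discusses tidal force, travel time and lifetime. Section 5 concludes. We set $c=G=1$ and use signature $(+,-,-,-)$.

## 2 Wormhole Geometry and Null Energy Condition

### 2.1 Wormhole Geometry

Let $e^0,e^1$ be a coframe on the two-dimensional space of symmetry spheres, with dual frame $E_0,E_1$. Let $r>0$ be the area radius and $\nu^i$ the position vector on the unit sphere. With vanishing spin connection, we take the tetrad
$$
\theta^0=e^0,\qquad \theta^i=\nu^ie^1+r\,d\nu^i,\qquad ds^2=(e^0)^2-(e^1)^2-r^2d\Omega^2 . \tag{1}
$$
This is the general tetrad invariant under $O(3)$ acting simultaneously on the sphere and on the index $i$. Its static version is the usual rotated tetrad [6, 12].

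Put $\epsilon=e^0\wedge e^1$ and define $p,q,y,\kappa$ by
$$
dr=p\,e^0+q\,e^1,\qquad de^0=-y\,\epsilon,\qquad de^1=\kappa\,\epsilon . \tag{2}
$$
The Birkhoff theorems of Refs. [18, 19] use tetrads with $p=0$. We do not impose this restriction.

The torsion two-forms are $d\theta^0=de^0$ and $d\theta^i=\nu^ide^1+(dr-e^1)\wedge d\nu^i$. Substituting them into
$$T=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}-T^\rho{}_{\rho\mu}T_\nu{}^{\nu\mu}$$
gives
$$
T=\frac{2}{r^2}\left[(q-1)^2-p^2\right]+\frac4r\left[(q-1)y-p\kappa\right]. \tag{3}
$$
The shape function $b$ is defined invariantly by $h\equiv q^2-p^2=1-b/r$.

### 2.2 Field Equations and Energy Condition

For the tetrad (1), the vacuum action is
$$
\frac1{16\pi}\int |\det\theta|\,f(T)\,d^4x=\frac14\int r^2f(T)\,\epsilon . \tag{4}
$$
Because $O(3)$ is compact, an invariant tetrad solves the full field equations, including their antisymmetric part, if and only if it is stationary under invariant variations [20]. It therefore suffices to vary $e^0$, $e^1$ and $r$. Introduce
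$$
\begin{gathered}
H=Fp,\qquad K=F(1-q),\qquad B=K^2-H^2,\\
\Pi=\frac{B}{2F}+\frac{r^2}{4}(f-FT),\qquad \beta=(q-1+ry)\,e^0+(p+r\kappa)\,e^1 .
\end{gathered}\tag{5}
$$
We have $\delta(r^2f\epsilon)=F\,\delta(r^2T\epsilon)+(f-FT)\,\delta(r^2\epsilon)$, where
$$
\tfrac14r^2T\epsilon=\tfrac12\left[(q-1)^2-p^2\right]\epsilon-r(q-1)\,de^0-rp\,de^1 . \tag{6}
$$
At fixed $r$, Eq. (2) gives $\delta p\,e^0+\delta q\,e^1=-p\,\delta e^0-q\,\delta e^1$. After an integration by parts, the variation of (4) is $\int(\delta e^0\wedge\mathcal E_0+\delta e^1\wedge\mathcal E_1)$. The field equations are
$$
\begin{aligned}
\mathcal E_0&\equiv d(rK)+H\beta+\Pi\,e^1=0,\\
\mathcal E_1&\equiv -d(rH)+(F-K)\beta-\Pi\,e^0=0 .
\end{aligned}\tag{7}
$$
By diffeomorphism invariance, these imply the equation for $r$ wherever $dr\ne0$. For our solutions this is a dense set.

We need two consequences. First, let $X=KE_0+HE_1$. The identity $d^2r=0$ reads $E_0q-E_1p=py-q\kappa$, and with it one finds
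$$e^1\wedge\mathcal E_0+e^0\wedge\mathcal E_1=-(r/F)X(F)\,\epsilon .$$
Hence
$$
X(F)=0 . \tag{8}
$$

Second, let $\ell=a(E_0+\sigma E_1)$, with $\sigma=\pm1$, be the tangent of an affinely parametrized radial null geodesic. A dot denotes differentiation along $\ell$. The geodesic equation is $\dot a=-a^2(\sigma y+\kappa)$. With $N=H-\sigma K$ we have $F\dot r=a(N+\sigma F)$. Evaluating $\sigma\mathcal E_0+\mathcal E_1=0$ on $\ell$ gives
$$\dot N=a(\sigma y+\kappa)(N+\sigma F).$$
These three relations combine to
$$
(F\dot r)^{\displaystyle\cdot}=e^1(\ell)\,\dot F . \tag{9}
$$

When $T$ is constant, the theory reduces to Einstein's equations with coupling $1/F$ and a cosmological constant, whatever the tetrad. With matter $\mathcal T_{\mu\nu}$ one then has $F\ddot r=-4\pi r\,\mathcal T(\ell,\ell)$. A flaring throat, $\ddot r>0$, is compatible with the NEC only if $F\le0$. This is the situation of the static solutions of Ref. [14]. Equation (9) offers another possibility: a varying $F$ can defocus light in vacuum while remaining positive.

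### 2.3 Wormhole Solution

We label a family of spherical shells by $n\in(0,\infty)$. Choose a constant $M>0$ and a smooth profile $T(n)$ that vanishes outside a compact interval $I=[n_-,n_+]$ and has $F(n)=f'(T(n))>0$. Define
$$
\Phi(n)=M+\int_0^n\frac{dn'}{F},\qquad \omega=2FT-f,\qquad w=F^2T, \tag{10}
$$
and
$$
K=\frac{\Phi}{r}+\frac{\omega r^2}{12},\qquad B=\frac{2n}{r}+\frac{wr^2}{6},\qquad H^2=K^2-B . \tag{11}
$$
Subscripts $r$ and $n$ denote partial derivatives in the chart $(r,n)$. Since $dw=F\,d\omega$, these functions satisfy
$$
K_n=\frac{B_n}{2F},\qquad (rK)_r-\frac{(rB)_r}{2F}+\frac{r^2}{4}(f-FT)=0 . \tag{12}
$$
Where $H\neq0$, we set
$$
e^1=dr-\frac JF\,dn,\qquad e^0=\frac{Ke^1+J\,dn}{H},\qquad\text{with}\quad \left(\frac JH\right)_r=\frac{KB_n}{2H^3}. \tag{13}
$$

We now verify that this is a vacuum solution wherever $J\neq0$. Equation (13) gives $p=H/F$, $q=1-K/F$ and $\epsilon=(J/H)\,dn\wedge dr$. Differentiating the coframe and using $HH_n=\tfrac12B_n(K/F-1)$, we obtain
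$$
y=-\frac{K_r}{F}-\frac{B_n}{2FJ},\qquad \kappa=\frac{H_r}{F}+\frac{KB_n}{2FJH}. \tag{14}
$$
The terms containing $J$ cancel in Eq. (3), and the torsion scalar is $2(rB)_r/(F^2r^2)=T(n)$. Thus the prescribed profile is the actual torsion scalar, and $H,K,B$ agree with their definitions (5).

Equation (14) also gives
$$
F\beta=-(rK)_r\,e^0+(rH)_r\,e^1-\frac{rB_n}{2H}\,dn . \tag{15}
$$
Expand $\mathcal E_0$ in the basis $dn,e^1$. Its $dn$ component is $r(K_n-B_n/2F)$, and its $e^1$ component is the left side of the second identity in (12). So $\mathcal E_0=0$. Moreover,
$$
q\,\mathcal E_0-p\,\mathcal E_1=d(rK)-\frac{d(rB)}{2F}+\frac{r^2}{4}(f-FT)\,dr ,
$$
which also vanishes by (12). Since $p\ne0$, we have $\mathcal E_1=0$.

The shape function of this solution is
$$
b=2m(n)+\frac{\Lambda(n)}{3}r^3,\qquad m=\frac1F\left(\Phi-\frac nF\right),\qquad \Lambda=\frac{FT-f}{2F}. \tag{16}
$$
For concave $f$ we have $\Lambda\leq0$. The shape function is then of the S-AdS type of Ref. [14], except that its two constants change from shell to shell.

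It remains to continue the solution through $H=0$, where each shell reaches its largest radius. Consider the polynomial
$$
P(r,n)=r^2H^2=\left(\Phi+\frac{\omega r^3}{12}\right)^2-2nr-\frac{wr^4}{6}. \tag{17}
$$
Suppose it has a first positive zero $R(n)$ and that this zero is simple. Then $P=(R-r)Q$ with $Q>0$ on $[0,R]$. Introduce $S\in(-1,1)$ by
$$
r=R(1-S^2),\qquad H=-\frac{S\sqrt{RQ}}{r}. \tag{18}
$$
The equation for $J$ becomes $\partial_S(J/H)=A/S^2$, where
$$A(S,n)=\frac{R\,r\,(rK)(rB_n)}{(RQ)^{3/2}}$$
is a smooth function of $S^2$ and $n$ for $|S|\le1$. We choose the solution that is even in $S$:
$$
J=\frac{Z\sqrt{RQ}}{r},\qquad Z=A(0,n)-S\int_0^S\frac{A(s,n)-A(0,n)}{s^2}\,ds . \tag{19}
$$

The form $e^1$ is smooth in the chart $(S,n)$. The other form is
$$
e^0=\frac{2RrK}{\sqrt{RQ}}\,dS+\frac{KR'(1-S^2)+J(1-K/F)}{H}\,dn .
$$
At $S=0$ we have $R'=P_n/Q=R^2B_n(K/F-1)/Q$ and $J=R^2KB_n/Q$. The last numerator therefore vanishes there, and $e^0$ is smooth as well. Finally, $\epsilon=2RZ\,dn\wedge dS$.

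We call the profile **admissible** if, for every $n$:

- the first positive zero $R$ of $P$ exists and is simple;
- $Z>0$ for $|S|\le1$;
- $rB>0$ for $0\le r\le R$;
- $m>0$.

We conclude that an admissible profile gives a smooth, nondegenerate vacuum tetrad on the whole region $|S|<1$, $n>0$. The field equations hold at $S=0$ by continuity. The shells are timelike, because their tangent $X$ has squared norm $B$. The map $S\to-S$ is an isometry that reverses time.

## 3 Static Schwarzschild Exteriors

### 3.1 Matching

Let us first set $\omega=w=0$ in the above formulas while leaving $F(n)>0$ arbitrary. We call the result the *reduced geometry*. It is the exact solution wherever $T$ vanishes identically, and it will also serve as a limit in Sec. 4. With $x=\ln(n/M)$, we find
$$
\begin{gathered}
R=\frac{\Phi^2}{2n},\qquad Z=\frac Rn(1+S^2),\qquad J\,dn=\Phi\,\frac{1+S^2}{1-S^2}\,dx,\\
\chi\equiv\frac{d\ln R}{dx}=\frac{2n}{F\Phi}-1,\qquad 2m=R(1-\chi^2).
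\end{gathered}\tag{20}
$$
The metric is
$$
ds^2=\frac{R^2}{1-S^2}\left\{\left[2(1-S^2)\,dS+\chi S(3-S^2)\,dx\right]^2-(1+S^2)^2dx^2\right\}-R^2(1-S^2)^2d\Omega^2 . \tag{21}
$$

All four admissibility conditions hold for a reduced geometry with $\chi<1$. For $n\in I$ they are open conditions on a compact set, since a simple root depends smoothly on the coefficients and so does the integral (19). This gives the following **continuity property**. If $F,\Phi,\omega,w$ are sufficiently $C^\infty$-close on $I$ to the data of such a reduced geometry, the profile is admissible there. Its coframe is then $C^\infty$-close to the reduced one on compact sets.

On either side of $I$ we have $F=1$ and $\Phi=M_\pm+n$, where
$$
M_-=M,\qquad M_+=M+\int_I\left(\frac1F-1\right)dn .
$$
Thus $\chi=(n-M_\pm)/(n+M_\pm)$ and $R=2M_\pm/(1-\chi^2)$. Direct differentiation shows that $q\,e^0+p\,e^1=h\,dt$, with
$$
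t=-2R\chi S-2M_\pm\ln\left|\frac{\chi+S}{\chi-S}\right|,\qquad h=\frac{\chi^2-S^2}{1-S^2}=1-\frac{2M_\pm}{r}. \tag{22}
$$
Hence $(e^0)^2-(e^1)^2=h\,dt^2-dr^2/h$, which is the Schwarzschild metric. Its Kruskal coordinates are
$$
U=\frac{S+\chi}{\sqrt{1-\chi^2}}\,e^{(r+2R\chi S)/4M_\pm},\qquad V=\frac{S-\chi}{\sqrt{1-\chi^2}}\,e^{(r-2R\chi S)/4M_\pm}. \tag{23}
$$
Indeed, $UV=(1-r/2M_\pm)e^{r/2M_\pm}$ and $|V/U|=e^{t/2M_\pm}$.

The map (23) takes the square $|S|<1$, $|\chi|<1$ diffeomorphically onto the Kruskal domain $UV<1$. To see this, note that it is a local isometry. Each level set $r=\text{const}\ne2M_\pm$ has two components, lying in different quadrants. On each component $t$ is strictly monotonic and unbounded in both directions. The lines $S=\pm\chi$ are mapped bijectively onto the two horizons.

The region $n<n_-$ is therefore the part of a Kruskal spacetime on one side of a timelike shell. It contains the entire asymptotic end of the quadrant $U<0<V$. Likewise, $n>n_+$ contains the entire asymptotic end of the quadrant $V<0<U$ of a second Kruskal spacetime. The tetrad is $C^\infty$ across both edges of the layer, so no surface stress or further junction condition [21] arises. Every admissible profile thus has properties 1 and 2.

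### 3.2 Geodesics

Since the shells are timelike, $n$ is strictly monotonic along every radial light ray. The surface $S=0$ is spacelike, and future-directed causal curves can cross it only from $S<0$ to $S>0$.

A future-directed radial ray with $S<0$ cannot approach $r=0$ while $n$ stays in a compact interval. Near $r=0$, the condition $m>0$ gives $h<0$. Since $p>0$ for $S<0$, we then have $\dot r=a(p+\sigma q)>0$.

Consequently, every future-directed radial ray starting at $S<0$ reaches $S=0$. If it did not, the preceding observation would force it to leave every compact interval of $n$. It would then lie in a Kruskal piece, where it must meet the surface $U+V=0$, which is $S=0$. Time reflection gives the corresponding statement for past-directed rays.

A closed achronal set without edge is a Cauchy surface if every inextendible null geodesic meets it and enters both its chronological future and its chronological past [22, Theorem 8.3.7]. So $S=0$ is a Cauchy surface of the two-dimensional geometry. An inextendible causal curve in four dimensions projects to an inextendible causal curve in two, because the spheres are compact. Hence $S=0$ is also a Cauchy surface of the full spacetime, and property 3 holds.

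Property 4 can be reduced to a single light ray. In either Kruskal piece, a future-directed ray with increasing $n$ is a line of constant $V$ with affine parameter $U$. Along it, $\dot r$ has the sign of $-V$. We call the ray a **crossing ray** if it enters the layer with $V>0$ and leaves on the other side with $V<0$. Such a ray starts at past null infinity of the first end and arrives at future null infinity of the second.

Suppose that one crossing ray exists. Any ray sent earlier from past null infinity has smaller $S$ at each $n$. It can neither meet the crossing ray nor approach $S=-1$, so it also leaves the layer with $V<0$. Thus every radial signal sent before a certain advanced time gets through.

Next, take a compact segment of the crossing ray whose endpoints lie in the two exteriors, at radii larger than $2M_\pm$ and $\max_I R$. A radial timelike geodesic with sufficiently close initial data follows this segment. At both endpoints it has the same sign of $dr/d\tau$ as the ray has of $\dot r$, and its Killing energy per unit mass satisfies $E>1$. In the exteriors,
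$$(dr/d\tau)^2=E^2-1+2M_\pm/r>0,$$
so it extends to infinity at both ends. The reflection $S\to-S$ provides geodesics going the opposite way.

We conclude that **an admissible profile with one crossing ray is a traversable vacuum wormhole.**

## 4 Evolving Wormholes

### 4.1 Model A: a weak torsion layer

Fix any $M>0$. Assume that $f'(T)-1$ has no zero on one of the intervals $(0,T_1)$ or $(-T_1,0)$, for some $T_1>0$. This holds for every nonlinear analytic $f$. Take
$$T=\pm\delta\,\psi(x),$$
where $\psi\geq0$ is a nonzero smooth function of compact support and the sign selects that interval. As $\delta\to0^+$, the data converge to those of the Kruskal spacetime of mass $M$. By the continuity property, the profile is admissible for small $\delta$.

In the limiting spacetime, consider the horizon generator $V=0$, which is $S=\chi=\tanh(x/2)$. By Eq. (23), its affine parameter is
$$
U=2\sinh\frac x2\;e^{(\cosh x)/2},\qquad \frac{dU}{dx}=\cosh\frac x2\,\cosh x\;e^{(\cosh x)/2}.
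$$
Along it, $dr=0$ and $J\,dn=M(1+e^x)\cosh x\,dx$. Hence
$$
W(x)\equiv-e^1(\ell)=2M\,e^{(x-\cosh x)/2}. \tag{24}
$$
Its derivative is positive for $x<x_*$ and negative for $x>x_*$, where $x_*=\ln(1+\sqrt2)$.

We place the support of $\psi$ in $x<x_*$ if $f'>1$ on the selected interval, and in $x>x_*$ if $f'<1$ there. Now follow the ray of the exact solution that coincides with this horizon generator before entering the layer. By continuous dependence, it traverses the layer for small $\delta$, and its function $W_\delta=-e^1(\ell)$ converges to $W$ in $C^1$. Thus $W_\delta'$ has the same sign as $W'$ on the support of $\psi$.

The ray enters with $\dot r=0$, and $F=1$ at both edges of the layer. Integrating the exact identity (9), we find
$$
\dot r\big|_{\rm exit}=-\int W_\delta\,dF=\int (F-1)\,W_\delta'\,dx>0 . \tag{25}
$$
The ray therefore leaves with $V<0$. By continuity, so does a ray that enters with a sufficiently small $V>0$. The latter is a crossing ray.

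If $f''(0)\neq0$, the two masses can be made equal. Take
$$T=\delta\,\operatorname{sgn}f''(0)\,(\psi_1-s\psi_2),\qquad s\ge0,$$
where the nonzero functions $\psi_1,\psi_2\ge0$ have compact supports in $x<x_*$ and $x>x_*$ respectively. Both make nonnegative contributions to (25), and that of $\psi_1$ is positive. The mass difference is
$$
M_+-M_-=-\delta\,|f''(0)|\int(\psi_1-s\psi_2)\,dn+O(\delta^2).
$$
For small $\delta$, it changes sign as $s$ runs over a fixed compact interval, and hence vanishes for some $s$. We have proved the following.

> **Result A.** Suppose that $f'-1$ has no zero on a one-sided punctured neighborhood of $T=0$, as is the case for every nonlinear analytic $f$. For every $M>0$ and $\eta>0$ there is a traversable vacuum wormhole with $M_-=M$, $|M_+-M|<\eta M$ and $|F-1|<\eta$ everywhere. If $f''(0)\ne0$, one can also require $M_+=M_-$.

### 4.2 Model B: an opening of finite size

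The opening in Model A shrinks as $\delta\to0$. To obtain one of finite size, choose a smooth odd function $\chi(x)$ with
$$
\tanh\frac x2\le\chi(x)<1\quad(x\ge0),\qquad \chi(x)=\tanh\frac x2\quad(x\ge x_0), \tag{26}
$$
that is not identically $\tanh(x/2)$. Define
$$
\Phi=M\exp\int_{-\infty}^x\frac{1+\chi}{2}\,dx',\qquad F=\frac{2n}{\Phi\,(1+\chi)} . \tag{27}
$$
Then $d\Phi/dn=1/F$, and $F$ is a positive function of $x$ that does not depend on $M$. Since $\chi$ is odd, $\Phi=M+n$ and $F=1$ for all $|x|\ge x_0$. Both masses are therefore exactly $M$.

Assume that $f'$ maps an interval containing $0$ diffeomorphically onto an interval containing the range of $F$. We then take $T=(f')^{-1}(F)$. For $f=T+\alpha T^2$, with either sign of $\alpha$, this is possible for every choice of $\chi$. For any $f$ with $f''(0)\neq0$, it is possible when $\chi$ is sufficiently close to $\tanh(x/2)$ with $x_0$ fixed.

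If lengths are measured in units of $M$, the functions $\omega$ and $w$ enter the solution only through $M^2\omega$ and $M^2w$. For small $M$ the profile is thus admissible. As $M\to0$, the rescaled metric converges smoothly on compact sets to (21), with the chosen $\chi$. For the quadratic theory, the small parameter is $M^2/|\alpha|$.

In the metric (21), future-directed rays with increasing $x$ obey
$$
\frac{dS}{dx}=\frac{1+S^2-\chi S(3-S^2)}{2(1-S^2)} . \tag{28}
$$
Consider the ray through $S=x=0$. It has $S>0$ for $x>0$, because the right side of (28) is positive at $S=0$.

Write $\chi_0=\tanh(x/2)$. When $\chi$ is replaced by $\chi_0$, the solution through the origin is $S=\chi_0$. The difference $D=\chi_0-S$ therefore satisfies
$$
\frac{dD}{dx}=L(x)\,D+(\chi-\chi_0)\,\frac{S(3-S^2)}{2(1-S^2)},\qquad D(0)=0,
$$
where $L$ is a continuous difference quotient. The last term is nonnegative and not identically zero. It follows that $D\geq0$, so the ray extends to $x_0$, and that $D(x_0)>0$.

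At $x_0$ we thus have $S<\chi$, which means $V<0$ by Eq. (23). Equation (28) is invariant under $(S,x)\to(-S,-x)$, so the same ray has $V>0$ at $-x_0$. It is a crossing ray. Both inequalities are strict, so they persist in the exact solution for small $M$.

The limiting geometry is mirror symmetric. At $S=0$ its throat has radius
$$
R(0)=2M\exp\left[-\int_0^\infty(\chi-\chi_0)\,dx\right],
$$
which lies between $M/2$ and $2M$.

We now turn to the practical criteria of Ref. [3]. Fix one of the timelike geodesics of Sec. 3.2 in the limiting geometry. Place a station on it in each exterior, at a fixed multiple of $M$ beyond the layer and the horizon. The part between the stations is compact. For small $M$, the exact solution has a nearby geodesic that also runs from one infinity to the other. On this compact part its tangent and the curvature converge, in units of $M$, to their limiting values.

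Beyond the stations, the tidal acceleration of a radial traveler of size $|\xi|$ is at most $2M|\xi|/r^3$, whatever the speed. The tidal acceleration over the whole journey and the proper time between the stations therefore satisfy
$$
|\Delta a|\le C_1\frac{|\xi|}{M^2},\qquad \Delta\tau\le C_2M . \tag{29}
$$
The constants depend on the chosen $\chi$, geodesic and stations, but not on $M$ or $\alpha$.

> **Result B.** Let $f=T+\alpha T^2$ with $\alpha\ne0$, and let $\chi$ satisfy (26) and differ from $\tanh(x/2)$. There are positive constants $C_1,C_2,C_3$ such that, whenever $|\alpha|\ge C_3M^2$, the profile (27) gives a traversable vacuum wormhole with $M_+=M_-=M$. A freely falling traveler can cross it subject to the bounds (29). The same holds, for sufficiently small $M$, for every $f$ that satisfies the assumption on $f'$ following Eq. (27).

Take $|\xi|=2\,$m and require $|\Delta a|\le g_\oplus$. It suffices to choose $M\simeq\sqrt{C_1}\times1.4\times10^8\,$m. The bound on the travel time is then about $C_2\sqrt{C_1}\times0.45\,$s. Human traversal is thus possible when $\sqrt{|\alpha|}$ is sufficiently large compared with this size.

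### 4.3 Lifetime

In both models the shells expand from $r=0$ and return to it. For the edges of the layer, this behavior does not depend on our particular construction.

Consider any smooth vacuum solution of the form (1) with $F>0$. Let $\Sigma$ be a smooth timelike curve in the space of spheres. Suppose that on one side of $\Sigma$ we have $T=0$ and a Schwarzschild metric of mass $M\neq0$. Suppose also that every point of $\Sigma$ is a limit of points where $dF\ne0$.

By Eq. (8), the closure of the set $\{dF\neq0\}$ is invariant under the flow of $X$. If $X$ were transverse to $\Sigma$, this flow would carry points of that closure into the Schwarzschild side, which is impossible. So $X$ is tangent to $\Sigma$. It cannot vanish there, since $K=H=0$ would give $h=1$. Hence $B>0$ on $\Sigma$.

On $\Sigma$ we have $F=1$ and $\Pi=B/2$, and the condition $T=0$ gives $\beta(X)=-B/2$. Evaluating (7) on $X$, we find
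$$
X(rK)=0,\qquad X(rH)=-B/2<0 .
$$
Thus $\Phi=rK$ is constant along $\Sigma$. From $h=1-2K+B=1-2M/r$, the quantity $rB=2(\Phi-M)$ is constant too. In terms of proper time,
$$
\left(\frac{dr}{d\tau}\right)^2=\frac{H^2}{B}=\frac Rr-1,\qquad R=\frac{\Phi^2}{2(\Phi-M)} . \tag{30}
$$
Since $rH$ is strictly decreasing, the edge cannot remain at $r=R$. Integrating (30) gives the last result.

> **Result C.** Such an edge is an arc of a cycloid running from $r=0$ to $r=R$ and back. Its total proper time is at most $\pi R$.

A permanent timelike mouth attached to an exact $T=0$ Schwarzschild exterior is therefore impossible for vacuum tetrads of the form (1).

## 5 Conclusions

We have constructed traversable wormholes of $f(T)$ gravity that contain no matter. Their effective Newton constant is positive, and their interiors join smoothly to two exact Schwarzschild exteriors. They exist for every positive mass in every nonlinear analytic theory with an Einstein limit. Compared with the S-AdS wormholes of Ref. [14], they need neither a reversal of the gravitational coupling nor a supporting fluid, and the matching to vacuum is carried out in full. The mechanism is Eq. (9), by which a localized variation of $F$ defocuses the horizon generators.

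The results have definite limits. These wormholes are temporary, and like the Kruskal spacetime they have past and future singularities at $r=0$. Our travelers may have to move relativistically, and we have not evaluated the constants in (29). The tetrad approaches a Cartesian frame in the end $n\to0$. In the other end it does not, although there too $T=0$ and the metric is exactly Schwarzschild. We also make no claim of stability. Positivity of $F$ does not settle the known problems of time evolution in $f(T)$ gravity [23], and global hyperbolicity here refers to the metric.

Future work could treat nonspherical perturbations and nonradial travel. It would also be useful to find anti-de Sitter exteriors, and tetrads that are Cartesian at both ends, by allowing a rotation about the radial direction.
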